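\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\F}{{\mathbb F}}

\begin{document}

\begin{abstract}
The operation $\Sq^0$ on the cohomology of the mod $2$ Steenrod algebra $\sA$ is induced by a Frobenius morphism, and it organizes that cohomology into families. In 2005, Nguyen H.~V.~Hung conjectured that the kernels of the iterates of $\Sq^0$ stabilize on each line $\Ext^s_\sA(\F_2,\F_2)$.

We prove this conjecture: for $s\geq2$, the kernels are constant from the $(2s-4)$th iterate on. In fact, $\Sq^0:\Ext^{s,t}_\sA\to\Ext^{s,2t}_\sA$ is bijective whenever $2^{2s-2}$ divides $t$. The method is an adaptation of the digit bounding of Parshall, Scott and Stewart for finite Chevalley groups. It shows that $\Ext^{s,t}_\sA=0$ if $t$ has more than $2s$ nonzero binary digits, and that a long string of zero digits in $t$ splits $\Ext^{s,t}_\sA$ by a K\"unneth formula. Consequently, up to any given cohomological degree, the Adams $E_2$-term of the sphere is presented by finitely many $\Sq^0$-families of generators and relations, and $\dim\Ext^{s,t}_\sA$ is bounded independently of $t$. Analogous results are given for odd primes.
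\end{abstract}

\title{Generic cohomology for the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\sA$ be the mod $2$ Steenrod algebra, and abbreviate $\Ext^{s,t}_\sA(\F_2,\F_2)$ to $\Ext^{s,t}_\sA$. These groups form the $E_2$-term of the Adams spectral sequence for the sphere. Squaring in the dual Hopf algebra induces a ring endomorphism
$$\Sq^0:\Ext_\sA^{s,t}\longrightarrow\Ext_\sA^{s,2t},$$
and the sequence $x,\Sq^0x,(\Sq^0)^2x,\dots$ is called the \emph{family} of the class $x$. The Hopf classes $h_i$ and the Kervaire classes $h_i^2$ are the first examples. The fate of families in the Adams spectral sequence is the subject of Minami's new doomsday conjecture \cite{Min95}; see also \cite{BX25}.

A family may terminate: $h_0^4\neq0$, while $h_1^4=0$. Hung \cite{Hun05} conjectured that $\Sq^0$ is nevertheless ``eventually isomorphic". This means that, for each $s$, there is an integer $e=e(s)$ such that
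\begin{equation}\label{conj}
\Ker(\Sq^0)^i=\Ker(\Sq^0)^e\quad\text{on }\Ext^{s,*}_\sA,\quad\text{for all }i\geq e.
\end{equation}
Equivalently, a family on the $s$-line which has more than $e(s)$ nonzero members never terminates. The integer $e(s)$ has to serve all internal degrees $t$ at once, and for $s\geq 2$ the $s$-line contains infinitely many families.

We prove the conjecture in a stronger form. By Theorem \ref{generic}, for $s\geq 2$,
\begin{equation}\label{main}
\Sq^0:\Ext_\sA^{s,t}\to\Ext_\sA^{s,2t}\quad\text{is}\quad
\begin{cases}\text{injective}&\text{if }2^{2s-4}\mid t,\\ \text{bijective}&\text{if }2^{2s-2}\mid t.\end{cases}
\end{equation}
Hence (\ref{conj}) holds with $e(s)=2s-4$.\footnote{Hung also asked whether $e(s)=s-2$ suffices. We do not answer that; see Question \ref{question}.}

The conjecture comes from the study of the polynomial algebra $P_s=\F_2[x_1,\dots,x_s]$ as an $\sA$-module. Wood \cite{Woo89} showed that $\F_2\otimes_\sA P_s$ vanishes in degree $t-s$ if $t$ has more than $s$ nonzero binary digits, and Carlisle and Wood \cite{CW92} bounded its dimension independently of $t$. Using Kameko's squaring map \cite{Kam90}, Hung proved the analog of (\ref{conj}) for the domain of Singer's transfer \cite{Sin89}, which is built from $\F_2\otimes_\sA P_s$. These theorems do not pass to $\Ext_\sA^{s,*}$, because the transfer is not surjective in general. On the cohomology itself, Palmieri \cite{Pal07} showed that $\Sq^0$ is injective for $s\leq3$ and found its kernel for $s=4$. The lines $s\leq5$ have been computed by Adams \cite{Ada60}, Wang \cite{Wan67}, Lin \cite{Lin08} and Chen \cite{Che11}. We know of no earlier proof of (\ref{conj}) beyond the range of those computations.

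The proof gives a good deal more. First, Theorem \ref{digits} states that $\Ext^{s,t}_\sA=0$ if $t$ has more than $2s$ nonzero binary digits. Second, suppose that $t=t'+t''$, where the nonzero digits of $t'$ lie below those of $t''$ and are separated from them by at least $4s+4$ zeros. Then, by Theorem \ref{gap}, multiplication is an isomorphism
\begin{equation}\label{kunneth}
\bigoplus_{i=0}^s\Ext_\sA^{i,t'}\otimes\Ext_\sA^{s-i,t''}\overset\sim\longrightarrow\Ext_\sA^{s,t}.
\end{equation}
Third, the computations for $s\leq 5$ each end with a finite list of families of generators and relations. Theorem \ref{finite} shows that such a list exists for every $s$, bounds the degrees in which the generating families begin, and bounds $\dim\Ext^{s,t}_\sA$ in terms of $s$ alone. Sections 2--5 are written for an arbitrary prime. At odd primes they concern the algebra of reduced powers, and \S6 treats the full Steenrod algebra.

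The strategy is that of Parshall, Scott and Stewart \cite[\S5]{PSS13}. They apply the spectral sequence of a Frobenius kernel repeatedly, keeping the coefficients which appear small. They deduce that cohomology of fixed degree involves a bounded number of $p$-adic digits, and then use a long string of zero digits to reach the stable range of Cline, Parshall, Scott and van der Kallen \cite{CPSK77}. For a finite Chevalley group the string is rotated to the end of the expansion. Here the expansion is cut at the string, and the result is (\ref{kunneth}).

The estimates of \cite{CPSK77} and \cite{PSS13} depend on a fixed finite root system, and counting weights does not suffice for $\sA$. For instance, the Milnor generator $\xi_n$ has degree $2^n-1$, with $n$ nonzero digits, and the $2$-cochain $[\xi_1|\xi_n]$ has degree $2^n$ without being a square. We therefore measure coefficients differently. All of them are obtained by applying polynomial functors to one infinite dimensional module $V$, and it is the functors that stay small.\footnote{At $p=2$, $V$ is dual to the free unstable module on a class of degree one. Strict polynomial functors were evaluated on that module by Hai \cite{Hai10}.} Theorem \ref{step} shows that a step in cohomological degree $j$ enlarges the functor by at most $j$, and that a step in degree zero shrinks every nonconstant simple functor.

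By analogy with \cite{CPSK77}, the direct limit of the groups $\Ext_\sA^{s,2^et}$ under $\Sq^0$ may be called the generic cohomology of $\sA$. In this language, (\ref{main}) says that the limit is attained after $2s-2$ twists, whatever $t$ is.

\section{Some preliminaries}

Fix a prime $p$ and put $k=\F_p$. The \emph{digits} of an integer $t\geq0$ are the coefficients $t_n\in\{0,\dots,p-1\}$ in $t=\sum_nt_np^n$.

Let $G$ be the affine group scheme of upper unitriangular matrices $(g_{ij})_{i,j\geq0}$ satisfying $g_{i+1,j+1}=g_{ij}^p$. Writing $\xi_n=g_{0n}$, we have
$$k[G]=k[\xi_1,\xi_2,\dots],\qquad\Delta(\xi_n)=\sum_{i=0}^n\xi_i\otimes\xi_{n-i}^{p^i}.$$
Give $\xi_n$ degree $p^n-1$. A \emph{$G$-module} is a graded $k[G]$-comodule. We write $\opH^{s,t}(G,M)$ for the part of $\opH^s(G,M)$ of internal degree $t$, and put $\opH^{s,t}=\opH^{s,t}(G,k)$. Each $\opH^{*,t}$ is finite dimensional. Also, $\opH^{*,0}=\opH^{0,*}=\opH^{0,0}=k$.

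Up to the order of the tensor factors, which does not affect cohomology, $\Delta$ is Milnor's coproduct \cite{Mil58}. Thus $\opH^{s,t}=\Ext^{s,t}_\sA$ if $p=2$. If $p$ is odd, then $\opH^{s,t}=\Ext^{s,2t}_{\mathcal P}(k,k)$, where $\mathcal P$ is the algebra of reduced powers. The $p$th power map of $k[G]$ induces a ring endomorphism
$$\theta:\opH^{s,t}\to\opH^{s,pt},$$
and $\theta=\Sq^0$ when $p=2$ \cite[\S11]{May70}.

For a $G$-module $M$, let $M^{[1]}$ be its Frobenius twist, in which degrees are multiplied by $p$, and let $M\langle b\rangle$ be $M$ with degrees raised by $b$. Let $G_1$ be the Frobenius kernel of $G$. The Frobenius morphism identifies $G/G_1$ with $G$, so that
\begin{equation}\label{untwist}
\opH^{i,t}(G/G_1,M^{[1]}\langle b\rangle)\cong\opH^{i,(t-b)/p}(G,M),
\end{equation}
the right side being zero unless $p\mid t-b$. There is a Lyndon--Hochschild--Serre (or Cartan--Eilenberg) spectral sequence
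\begin{equation}\label{LHS}
E_2^{i,j}=\opH^{i,t}(G/G_1,\opH^j(G_1,M))\implies\opH^{i+j,t}(G,M).
\end{equation}
For $M=k$, its edge map from the row $j=0$ is $\theta$.

Let $V$ be the natural $G$-module. It has basis $v_0,v_1,\dots$, with $\deg v_n=p^n$ and coaction $v_n\mapsto\sum_iv_i\otimes\xi_{n-i}^{p^i}$. The vector $v_0$ is fixed, and
\begin{equation}\label{quotient}
V/kv_0\cong V^{[1]}.
\end{equation}

By a \emph{functor} we mean a strict polynomial functor over $k$ \cite{FS97}, extended to infinite dimensional spaces by direct limits. A functor $E$ gives a $G$-module $E(V)$, and its Frobenius twist satisfies $E^{[1]}(V)\cong E(V^{[1]})\cong E(V)^{[1]}$. The simple functors $L_\lambda$ are indexed by partitions. The functor $L_\lambda$ is homogeneous of degree $|\lambda|$, and $L_0=k$. A partition is \emph{restricted} if consecutive parts, including the zero parts, differ by less than $p$. Each partition is uniquely $\lambda=\sum_ip^i\lambda_i$ with all $\lambda_i$ restricted, and Steinberg's theorem \cite[II.3.17]{Jan03} gives $L_\lambda\cong\bigotimes_iL_{\lambda_i}^{[i]}$. We measure the size of $\lambda$ by
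$$\phi(\lambda):=\sum_{i\geq0}(i+1)|\lambda_i|.$$
Since $i+1\leq p^i$, we have $\phi(\lambda)\leq|\lambda|$.

\begin{lem}\label{size}
Let $E_0,\dots,E_r$ be homogeneous functors of degrees $d_0,\dots,d_r$. If $L_\mu$ is a composition factor of $\bigotimes_iE_i^{[i]}$, then $\phi(\mu)\leq\sum_i(i+1)d_i$.
\end{lem}

\begin{proof}
Use induction on $\sum_id_i$. We may assume that all $E_i$ are simple. If they are all restricted, the tensor product is simple and equality holds. Otherwise some $E_i$ has the form $E'\otimes(E'')^{[1]}$, with $E''$ of degree $e>0$. Replace $E_i$ by $E'$ and $E_{i+1}$ by $E_{i+1}\otimes E''$, taking $E_{r+1}=k$. The tensor product is unchanged, and $\sum_id_i$ decreases. The sum $\sum_i(i+1)d_i$ changes by $(i+2)e-(i+1)pe\leq0$.
\end{proof}

For a finite dimensional space $W$, let $N=N(W)\cong\Hom(W,kv_0)$ be the unipotent radical of the stabilizer of the line $kv_0$ in $GL(kv_0\oplus W)$. The cohomology of its Frobenius kernel $N_1$ is known \cite[I.4.27]{Jan03}. As a functor of $W$, $\opH^j(N_1,k)$ has a filtration with sections
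\begin{equation}\label{vectorgroup}
\Lambda^x(W)\otimes S^y(W)^{[1]},\qquad x+2y=j.
\end{equation}
(It is their direct sum if $p$ is odd, and it is $S^j(W)$ if $p=2$.) The torus ${\mathbb G}_m$ which scales $v_0$ decomposes $L_\lambda(kv_0\oplus W)$ into weight spaces $L_\lambda^a(W)$, $0\leq a\leq|\lambda|$. Each $L^a_\lambda$ is a homogeneous functor of degree $|\lambda|-a$.

\begin{lem}\label{curtis}
If $\lambda\neq0$ is restricted, then $L^0_\lambda(W)$ contains no nonzero $N_1$-invariant vector of $L_\lambda(kv_0\oplus W)$.
\end{lem}

\begin{proof}
Let $Z$ be the space of $N_1$-invariant vectors in $L_\lambda^0(W)$. Decompose ${\mathfrak g}={\mathfrak{gl}}(kv_0\oplus W)$ as ${\mathfrak n}^-\oplus{\mathfrak l}\oplus{\mathfrak n}$, with ${\mathbb G}_m$-weights $-1,0,1$. Then ${\mathfrak n}$ kills $Z$ and ${\mathfrak l}$ preserves it. Since no negative weights occur, ${\mathfrak n}^-$ kills it too. So $Z$ is a ${\mathfrak g}$-submodule. If $Z\neq0$, then $Z=L_\lambda(kv_0\oplus W)$ by Curtis's theorem \cite[II.3.15]{Jan03}. Every weight of this module then has $v_0$-coordinate zero. The weights are permuted by the symmetric group, so $\lambda=0$, a contradiction.
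\end{proof}

\section{Bounding functors}

The next result takes the place of the bounds on weights in \cite[\S3]{PSS13}.

\begin{thm}\label{step}
Let $\lambda=\lambda_0+p\lambda'$ be a partition, with $\lambda_0$ restricted, and let $j\geq0$. The $G$-module $\opH^j(G_1,L_\lambda(V))$ has a finite filtration with sections of the form $L_\mu(V)^{[1]}\langle b\rangle$. For each section there is an integer $a\geq\max(b,0)$ such that
\begin{enumerate}
\item[(a)] $\phi(\mu)\leq\phi(\lambda)+j-a$, and the inequality is strict if $\lambda'\neq0$;
\item[(b)] $a\geq1$ if $j=0$ and $\lambda_0\neq0$.
\end{enumerate}
Moreover, $\opH^0(G_1,k)=k$ and $\opH^1(G_1,k)\cong V^{[1]}\langle-1\rangle$.
\end{thm}

\begin{proof}
We have $L_\lambda(V)\cong L_{\lambda_0}(V)\otimes L_{\lambda'}(V)^{[1]}$, and $G_1$ acts trivially on the second factor. Hence
\begin{equation}\label{pullout}
\opH^j(G_1,L_\lambda(V))\cong\opH^j(G_1,L_{\lambda_0}(V))\otimes L_{\lambda'}(V)^{[1]}.
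\end{equation}

For finite dimensional $W$, consider
$$E(W):=\opH^j\bigl(N(W)_1,L_{\lambda_0}(kv_0\oplus W)\bigr).$$
This is a module for the parabolic group $Q=N\rtimes({\mathbb G}_m\times GL(W))$. Let $E_b(W)$ be its ${\mathbb G}_m$-weight space of weight $b$. Since $k[N_1]$ is the quotient of $S^\bullet(W)$ by the $p$th powers of the elements of $W$, the weight $b$ part of the Hochschild complex is a complex of homogeneous functors of $W$, of degree $|\lambda_0|-b$. So $E_b$ is a functor.

The subspaces $\bigoplus_{a'\geq a}L^{a'}_{\lambda_0}(W)$ filter $L_{\lambda_0}(kv_0\oplus W)$ by $Q$-submodules, and $N$ acts trivially on the sections. By (\ref{vectorgroup}) and the long exact sequences of cohomology, every composition factor of $E_b$ occurs in a functor
\begin{equation}\label{factor}
L_{\lambda_0}^a\otimes\Lambda^x\otimes(S^y)^{[1]},\qquad 0\leq a\leq|\lambda_0|,\quad x+2y=j,\quad b=a-x-py.
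\end{equation}
In particular, only finitely many $E_b$ are nonzero, and $a\geq\max(b,0)$. If $j=0$, then $a=b$. If also $\lambda_0\neq0$, then $E_0=0$ by Lemma \ref{curtis}, so $a\geq1$.

Now take $W=W_n:=\langle v_1,\dots,v_n\rangle$. The action of $G$ on $kv_0\oplus W_n\subset V$ embeds the quotient $G(n)=\operatorname{Spec}k[\xi_1,\dots,\xi_n]$ of $G$ in $N\rtimes GL(W_n)$. A matrix in the Frobenius kernel of $G(n)$ differs from the identity only in its top row, whose off-diagonal entries are arbitrary elements with $p$th power zero. So this kernel is identified with $N(W_n)_1$. Cohomology commutes with the direct limit over $n$, and therefore
$$\opH^j(G_1,L_{\lambda_0}(V))=\varinjlim_nE(W_n),$$
with $G$ acting through $Q$.

The subspaces $\bigoplus_{b'\geq b}E_{b'}(W_n)$ are $Q$-submodules, and $N$ acts trivially on the sections. On these sections $G$ acts through $GL(W_n)$, that is, through its action on $V/kv_0$. Since $\deg v_0=1$, the weight $b$ raises degrees by $b$. By (\ref{quotient}), the limit is thus filtered by the $G$-modules $E_b(V)^{[1]}\langle b\rangle$.

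It follows that (\ref{pullout}) is filtered by the modules $(E_b\otimes L_{\lambda'})(V)^{[1]}\langle b\rangle$. Refine this filtration by composition series of the functors $E_b\otimes L_{\lambda'}$. By (\ref{factor}) and Lemma \ref{size}, each composition factor $L_\mu$ satisfies
$$\phi(\mu)\leq(|\lambda_0|-a)+x+2y+\phi(\lambda')=\phi(\lambda)+j-a-\sum_{i\geq1}|\lambda_i|$$
for some $a$ as in (\ref{factor}). This proves (a) and (b). The last assertion is the case $\lambda=0$, $j\leq1$, of the same calculation.
\end{proof}

\section{Relating $G$-cohomology to $G_1$-cohomology}

We now iterate (\ref{LHS}), once for each digit. Fix filtrations as in Theorem \ref{step}. A \emph{path} from $\lambda$ consists of partitions $\nu_0=\lambda,\nu_1,\nu_2,\dots$ and integers $j_n\geq0$, $b_n$ ($n\geq0$), such that
$$L_{\nu_{n+1}}(V)^{[1]}\langle b_n\rangle\quad\text{is a section of}\quad\opH^{j_n}(G_1,L_{\nu_n}(V))$$
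for every $n$, and such that the \emph{cost} $\sum_nj_n$ is finite. Given a path, put
$$T_n:=\sum_{i<n}p^ib_i,\qquad c_n:=\lfloor T_n/p^n\rfloor.$$
The integers $c_n$ are the carries in this sum. They satisfy $c_0=0$ and $c_{n+1}=\lfloor(c_n+b_n)/p\rfloor$.

Call an index $n$ \emph{idle} if $\nu_n=0$, $j_n=0$ and $c_n=0$, and \emph{active} otherwise. If $n$ is idle, then $b_n=0$, $\nu_{n+1}=0$ and $c_{n+1}=0$. A \emph{run} is a maximal interval of active indices.

\begin{lem}\label{positive}
Let $u<n$, and suppose that $\nu_n=0$. Then $T_n\geq T_u$. The inequality is strict if $\nu_u\neq0$ or $j_u>0$.
\end{lem}

\begin{proof}
Let $m_i$ be the lowest degree occurring in $L_{\nu_i}(V)$. It is zero if $\nu_i=0$, and positive otherwise. The normalized Hochschild complex shows that $\opH^{j_i}(G_1,L_{\nu_i}(V))$ lies in degrees $\geq m_i+j_i$. Hence $pm_{i+1}+b_i\geq m_i+j_i$. Multiply by $p^i$ and sum over $u\leq i<n$. Since $m_n=0$, we obtain $T_n-T_u\geq p^u(m_u+j_u)$.
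\end{proof}

\begin{thm}\label{active}
Consider a path from $\lambda$ of cost $\sigma$.
\begin{enumerate}
\item[(a)] The number of active indices is at most
$$\phi(\lambda)+\sigma+|\{n:j_n>0\}|\leq\phi(\lambda)+2\sigma.$$
\item[(b)] The sequence $T_n$ is eventually equal to an integer $t\geq0$, called the \emph{value} of the path. The digit $t_n$ is zero if $n$ is idle, and every run contains an index $n$ with $t_n\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Put $c_n^+=\max(c_n,0)$ and $\Phi_n=\phi(\nu_n)+c_n^+\geq0$. Let $a$ be the integer which Theorem \ref{step} attaches to the $n$th step. Let $\epsilon=0$ if $\nu_n$ is restricted, and $\epsilon=1$ otherwise. Since $b_n\leq a$, we have $c_{n+1}^+\leq(c_n^++a)/2$. By Theorem \ref{step}(a),
\begin{equation}\label{potential}
\Phi_{n+1}\leq\Phi_n+j_n-\epsilon-(c_n^++a)/2.
\end{equation}
In particular, $\Phi_{n+1}\leq\Phi_n+j_n$ for all $n$.

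Suppose that $n$ is active and $j_n=0$. If $\nu_n\neq0$, then either $\epsilon=1$ or, by Theorem \ref{step}(b), $a\geq1$. If $\nu_n=0$, then $c_n\neq0$, and $T_n\geq0$ by Lemma \ref{positive}, so $c_n^+\geq1$. In each case (\ref{potential}) gives $\Phi_{n+1}<\Phi_n$. The $\Phi_n$ are non-negative integers and $\Phi_0=\phi(\lambda)$, so there are at most $\phi(\lambda)+\sigma$ such indices $n$. This proves (a).

(b) By (a), all large indices are idle. So $T_n$ is eventually constant, and its limit $t$ is non-negative by Lemma \ref{positive}. We have $t\equiv T_n\pmod{p^n}$ for every $n$. Therefore
\begin{equation}\label{remainder}
c_n=0\implies T_n=\sum_{i<n}t_ip^i.
\end{equation}
If $n$ is idle, then $c_n=c_{n+1}=0$ and $T_{n+1}=T_n$, so $t_n=0$.

Let $\{u,\dots,n-1\}$ be a run. Then $c_u=0$, because $u=0$ or $u-1$ is idle. Since $u$ is active, $\nu_u\neq0$ or $j_u>0$. Also, $n$ is idle. Now (\ref{remainder}) and Lemma \ref{positive} give $\sum_{u\leq i<n}t_ip^i=T_n-T_u>0$.
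\end{proof}

\begin{lem}\label{exists}
If $\opH^{s,t}(G,L_\lambda(V))\neq0$, there is a path from $\lambda$ of cost at most $s$ and value $t$.
\end{lem}

\begin{proof}
Put $(\nu_0,s_0,u_0)=(\lambda,s,t)$, and suppose that $\opH^{s_n,u_n}(G,L_{\nu_n}(V))\neq0$. By (\ref{LHS}) and (\ref{untwist}), there are an integer $j_n\leq s_n$ and a section $L_{\nu_{n+1}}(V)^{[1]}\langle b_n\rangle$ of $\opH^{j_n}(G_1,L_{\nu_n}(V))$ such that
$$\opH^{s_{n+1},u_{n+1}}(G,L_{\nu_{n+1}}(V))\neq0,\qquad s_{n+1}=s_n-j_n,\quad u_{n+1}=(u_n-b_n)/p\in{\mathbb Z}.$$
This defines a path of cost at most $s$. Since $t=T_n+p^nu_n$ for every $n$, its value is congruent to $t$ modulo every power of $p$, and so equals $t$.
\end{proof}

\section{Digits and cohomology}

We begin with the digit bounding theorem.

\begin{thm}\label{digits}
Let $E$ be a homogeneous functor of degree $d$, and suppose that $\opH^{s,t}(G,E(V))\neq0$. Then $t$ has at most $2s+d$ nonzero digits. If $d>0$, then $p^{2s+d}\nmid t$. In particular, $\opH^{s,t}=0$ if $t$ has more than $2s$ nonzero digits.
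\end{thm}

\begin{proof}
We may assume that $E=L_\lambda$, so that $\phi(\lambda)\leq d$. By Lemma \ref{exists} and Theorem \ref{active}, $t$ is the value of a path with at most $2s+d$ active indices, and these include the positions of all nonzero digits. If $d>0$, then $0$ is active. The run containing $0$ lies in $\{0,\dots,2s+d-1\}$ and contains a nonzero digit.
\end{proof}

\begin{thm}\label{generic}
Let $s\geq1$. The map $\theta:\opH^{s,t}\to\opH^{s,pt}$ is bijective if $p^{2s-2}\mid t$. If $s\geq2$, it is injective if $p^{2s-4}\mid t$.
\end{thm}

\begin{proof}
Consider (\ref{LHS}) for $M=k$, in internal degree $pt$. Suppose that $E_2^{i,j}\neq0$, with $j\geq1$, and put $\sigma=i+j$. Then $\opH^j(G_1,k)$ has a section $L_\mu(V)^{[1]}\langle b\rangle$ such that $p\mid b$ and $\opH^{i,t-b/p}(G,L_\mu(V))\neq0$. The only section of $\opH^1(G_1,k)$ has $b=-1$, so $j\geq2$.

Take this section as a first step and continue by Lemma \ref{exists}. We obtain a path from $0$ with $j_0\geq2$, cost at most $\sigma$, and value $pt$. At most $\sigma-1$ of the $j_n$ are positive, so there are at most $2\sigma-1$ active indices. The index $0$ is active, and its run contains a nonzero digit of $pt$. Hence $p^{2\sigma-1}\nmid pt$, that is, $p^{2\sigma-2}\nmid t$.

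If $s\geq2$ and $p^{2s-4}\mid t$, it follows that $E_2^{i,j}=0$ for $j\geq1$ and $i+j\leq s-1$. No differential then reaches $E^{s,0}$, so the edge map $\theta$ is injective. If $p^{2s-2}\mid t$, the same vanishing holds for $i+j\leq s$, and $\theta$ is bijective.
\end{proof}

Hung's conjecture is the case $p=2$ of the following corollary.

\begin{cor}\label{hung}
Let $s\geq2$. On $\opH^{s,*}$, we have $\Ker\theta^i=\Ker\theta^{2s-4}$ for all $i\geq2s-4$. Thus a family in $\opH^{s,*}$ which terminates has at most $2s-4$ nonzero members. For $s\leq1$, $\theta$ is injective.
\end{cor}

\begin{proof}
For $i\geq 2s-4$, the image of $\theta^i$ lies in internal degrees divisible by $p^{2s-4}$, where $\theta$ is injective. The case $s=1$ is contained in Theorem \ref{generic}, and the case $s=0$ is clear.
\end{proof}

We turn to strings of zero digits, and first describe the argument. Runs are short, and each one contains a nonzero digit. So a path of bounded cost is idle in the middle of a long string of zeros, and its two halves are independent. To make use of this, we follow the multiplication map through the successive spectral sequences. If it failed to be bijective, the failure would persist along some path as far as the middle of the string. There, however, the map is the identity.

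\begin{thm}\label{gap}
Let $E$ be a homogeneous functor of degree $d$, and let $s,m\geq0$. Suppose that $0\leq t'<p^m$, and that $t''$ is a positive multiple of $p^{m+4s+2d+4}$. Then the cup product
$$\bigoplus_{i=0}^s\opH^{i,t'}(G,E(V))\otimes\opH^{s-i,t''}\longrightarrow\opH^{s,t'+t''}(G,E(V))$$
is an isomorphism.
\end{thm}

\begin{proof}
Put $D=2s+d+2$ and $r=m+D$, so that $p^{r+D}\mid t''$. Let $R=\opH^{*,t''/p^r}$. For $0\leq n\leq r$, an integer $u$, and a $G$-module $M$, define
$$f_n(M,u):\opH^{*,u}(G,M)\otimes R\to\opH^{*,u+t''/p^n}(G,M),\qquad x\otimes z\mapsto x\cdot\theta^{r-n}(z).$$
By Theorem \ref{generic}, $\theta^r:R\to\opH^{*,t''}$ is bijective in cohomological degrees $\leq s$. So we must show that $f_0(E(V),t')$ is bijective in degree $s$.

Call a map of graded spaces \emph{$\sigma$-connected} if it is injective in degrees $\leq\sigma$ and surjective in degrees $<\sigma$. The source and target of $f_n(M,u)$ are cohomological functors of $M$. By the five lemma, the class of modules for which it is $\sigma$-connected is closed under extensions. It is therefore enough to prove that $f_0(L_\lambda(V),t')$ is $(s+1)$-connected when $|\lambda|=d$.

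\smallskip
\emph{Claim.} Suppose that $n<r$ and that $f_n(L_\nu(V),u)$ is not $\sigma$-connected. Then there are an integer $j\leq\sigma$ and a section $L_\mu(V)^{[1]}\langle b\rangle$ of $\opH^j(G_1,L_\nu(V))$ such that $p\mid u-b$ and $f_{n+1}(L_\mu(V),(u-b)/p)$ is not $(\sigma-j)$-connected.

\smallskip
To see this, let $C$ be the complex of $G_1$-invariants of an injective resolution of the $G$-module $L_\nu(V)$. Its cohomology modules are the $\opH^j(G_1,L_\nu(V))$, and its hypercohomology over $G/G_1$ is $\opH^*(G,L_\nu(V))$. The class $\theta^{r-n}(z)$ is inflated from $G/G_1$, where it corresponds to $\theta^{r-n-1}(z)$ under (\ref{untwist}). Multiplication by these classes defines, for every bounded below complex $C'$ of $G/G_1$-modules, a map
$$f(C'):\opH^{*,u}(G/G_1,C')\otimes R\to\opH^{*,u+t''/p^n}(G/G_1,C').$$
It is compatible with long exact sequences, and $f(C)=f_n(L_\nu(V),u)$.

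For $C'=\tau_{>\sigma}C$, both sides vanish in degrees $\leq\sigma$, so $f(C')$ is $\sigma$-connected. The complex $\tau_{\leq\sigma}C$ is built by finitely many extensions from the sections $L_\mu(V)^{[1]}\langle b\rangle$, placed in the degrees $j\leq\sigma$. By the five lemma, $f$ fails to be $\sigma$-connected on one of these. If $p\nmid u-b$, its source and target would both be zero by (\ref{untwist}), since $p\mid t''/p^n$. So $p\mid u-b$, and (\ref{untwist}) identifies the map with $f_{n+1}(L_\mu(V),(u-b)/p)$, shifted by $j$. The claim follows.

Now suppose that $f_0(L_\lambda(V),t')$ is not $(s+1)$-connected. Applying the claim $r$ times gives the first $r$ steps of a path from $\lambda$, of total cost $\sigma_0\leq s+1$, and an integer $u$ with $t'=T_r+p^ru$. Moreover, $f_r(L_{\nu_r}(V),u)$ is not $(s+1-\sigma_0)$-connected. Its source or its target is then nonzero in some degree $\leq s+1-\sigma_0$. Hence
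$$\opH^{i,u}(G,L_{\nu_r}(V))\neq0\quad\text{or}\quad\opH^{i,u+t''/p^r}(G,L_{\nu_r}(V))\neq0$$
for some $i\leq s+1-\sigma_0$. By Lemma \ref{exists}, the $r$ steps can be continued to a path of cost at most $s+1$, whose value is $t'$ or $t'+t''$.

This path has at most $d+2(s+1)=D$ active indices. The digits of its value are zero in all positions $n$ with $r-D\leq n<r+D$. A run containing $r$ would lie within these positions, contrary to Theorem \ref{active}(b). So $r$ is idle. Then $\nu_r=0$, and $T_r=t'$ by (\ref{remainder}), so that $u=0$. But $f_r(k,0)$ is the identity map of $R$. This contradiction proves the theorem.
\end{proof}

The three theorems together reduce each line to finitely many internal degrees.

\begin{thm}\label{finite}
Let $s\geq1$.
\begin{enumerate}
\item[(a)] Let $x_1,\dots,x_l$ be a bihomogeneous basis of the sum of the spaces $\opH^{\sigma,t}$ with $1\leq\sigma\leq s$ and $t<p^{8s(s+1)}$. The classes $\theta^i(x_\alpha)$, $i\geq0$, generate the algebra $\opH^{*,*}$ in cohomological degrees $\leq s$.
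\item[(b)] In cohomological degrees $\leq s$, all relations among these generators follow from graded commutativity and the $\theta$-iterates of finitely many relations.
\item[(c)] There is a constant $C(s,p)$ such that $\dim\opH^{s,t}\leq C(s,p)$ for all $t$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\opH^{\sigma,t}\neq0$, with $1\leq\sigma\leq s$. There are three possibilities.

(i) $p^{2s-1}\mid t$. Then $\theta:\opH^{\sigma,t/p}\to\opH^{\sigma,t}$ is bijective, by Theorem \ref{generic}.

(ii) Two successive nonzero digits of $t$ are separated by at least $4s+4$ zeros. Cut $t$ there, as $t=t'+t''$. Since $t'$ and $t''$ are positive, Theorem \ref{gap} with $E=k$ gives
$$\opH^{\sigma,t}\cong\bigoplus_{0<i<\sigma}\opH^{i,t'}\otimes\opH^{\sigma-i,t''}.$$

(iii) Neither holds. By Theorem \ref{digits}, $t$ has at most $2s$ nonzero digits, so the highest has position at most $(2s-2)+(2s-1)(4s+4)$. Thus $t<p^{8s(s+1)}$.

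Part (a) follows by induction on $t$. For (c), use induction on $s$. By (i) we may assume that $p^{2s-1}\nmid t$. In case (ii) the dimension is at most $\sum_{0<i<s}C(i,p)C(s-i,p)$, and case (iii) involves finitely many $t$.

For (b), let $B$ be the free graded commutative algebra on symbols $X_{\alpha,i}$ having the bidegrees of the classes $\theta^i(x_\alpha)$. Put $\theta(X_{\alpha,i})=X_{\alpha,i+1}$, and let $I$ be the kernel of $B\to\opH^{*,*}$. The internal degree of each $x_\alpha$ is positive and less than $p^h$, where $h=8s(s+1)$. Let $K$ be $s$ times the largest sum of digits of these degrees.

Consider a monomial in $B^{\sigma,t}$, $1\leq\sigma\leq s$. Its factors express $t$ as a sum of at most $K$ powers of $p$, a factor $X_{\alpha,i}$ contributing powers $p^n$ with $i\leq n<i+h$. Each carry replaces $p$ equal summands by one, so fewer than $K$ carries occur in forming the sum. Hence $t$ has at most $K$ nonzero digits, and
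\begin{equation}\label{near}
X_{\alpha,i}\text{ is a factor}\implies t_n\neq0\text{ for some }n\text{ with }i\leq n<i+h+K.
\end{equation}
Put $g=2(h+K)$, so that $g\geq4s+4$.

If $p^g\mid t$, then no factor has $i=0$, so $B^{\sigma,t}=\theta(B^{\sigma,t/p})$. Since $\theta$ is injective on $\opH^{\sigma,t/p}$, we get $I^{\sigma,t}=\theta(I^{\sigma,t/p})$.

Next, let $t=t'+t''$, with $0<t'<p^m$ and $t''$ a positive multiple of $p^{m+g}$. By (\ref{near}), each factor has $i<m$ or $i>m+h+K$. The factors of the first kind have total degree less than $sp^{m+h}\leq p^{m+h+K}$. Those of the second kind have degrees divisible by $p^{m+h+K}$. So the two totals are $t'$ and $t''$, and $B^{\sigma,t}=\bigoplus_iB^{i,t'}\otimes B^{\sigma-i,t''}$. By Theorem \ref{gap},
$$I^{\sigma,t}=\sum_i\bigl(I^{i,t'}B^{\sigma-i,t''}+B^{i,t'}I^{\sigma-i,t''}\bigr).$$

Only finitely many $t$ with at most $K$ nonzero digits fall under neither case, and each $I^{\sigma,t}$ is finite dimensional. Take bases of these remaining spaces $I^{\sigma,t}$. By induction on $t$, their $\theta$-iterates generate $I$ in cohomological degrees $\leq s$.
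\end{proof}

\begin{rems}\label{sharp}
Let $p=2$.

(a) By Theorem \ref{gap}, a product $h_{i_1}\cdots h_{i_s}$ with widely separated indices is nonzero. Its internal degree has $s$ nonzero digits. So the bound $2s$ of Theorem \ref{digits} is within a factor of two of the best possible.

(b) The class $h_0^4\in\Ext_\sA^{4,4}$ is killed by $\Sq^0$. So the hypothesis $2^{2s-4}\mid t$ of Theorem \ref{generic} cannot be weakened to $2^{s-2}\mid t$. In particular, Hung's suggested value $e(s)=s-2$ cannot be obtained from divisibility of the internal degree alone.
\end{rems}

\begin{ques}\label{question}
What is the least $e(s)$ for which (\ref{conj}) holds? Is it at most $s-2$ for $s\geq 2$, as Hung asked? Does it grow linearly with $s$?
\end{ques}

\section{Odd prime results}

Let $p$ be odd, and let $\sA_p$ be the mod $p$ Steenrod algebra. The Cartan--Eilenberg spectral sequence relating $\sA_p$ to the algebra of reduced powers collapses, because $\sA_p$ is graded by the number of Bocksteins \cite[Thm. 4.4.3]{Rav04}. In our notation, it gives an isomorphism of algebras
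\begin{equation}\label{CE}
\Ext^{*,*}_{\sA_p}(k,k)\cong\bigoplus_{d\geq0}\opH^*(G,S^d(V)),
\end{equation}
under which $\opH^{i,u}(G,S^d(V))$ lies in bidegree $(i+d,2u-d)$. The summand $d=0$ is the subalgebra $\opH^{*,*}$.

\begin{thm}\label{odd}
Let $s\geq0$. In cohomological degrees $\leq s$, the algebra $\Ext^{*,*}_{\sA_p}(k,k)$ is generated by finitely many $\theta$-families in $\opH^{*,*}$, together with finitely many further classes. Also, $\dim\Ext^{s,t}_{\sA_p}(k,k)$ is bounded independently of $t$.
\end{thm}

\begin{proof}
The summand $d=0$ of (\ref{CE}) is covered by Theorem \ref{finite}. Fix $d\geq1$ and $i\geq0$ with $i+d\leq s$, and suppose that $\opH^{i,u}(G,S^d(V))\neq0$. By Theorem \ref{digits}, $u$ has at most $2i+d$ nonzero digits, the lowest in a position below $2i+d$. So, with finitely many exceptions $u$, two successive nonzero digits are separated by at least $4i+2d+4$ zeros. Cut $u$ there, as $u=u'+u''$. Since $\opH^{0,u''}=0$, Theorem \ref{gap} gives
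$$\opH^{i,u}(G,S^d(V))\cong\bigoplus_{i'<i}\opH^{i',u'}(G,S^d(V))\otimes\opH^{i-i',u''}.$$
Each exceptional space $\opH^{i,u}(G,S^d(V))$ is finite dimensional. Both assertions now follow by induction on $i$.
\end{proof}

\begin{cor}
For any prime $p$ and any $s\geq0$, the quotient of the $p$-completed $n$th stable homotopy group of spheres by the elements of Adams filtration greater than $s$ has order bounded independently of $n$.
\end{cor}

\begin{proof}
The quotient is filtered by subquotients of the groups $E_2^{\sigma,n+\sigma}$, $\sigma\leq s$, of the Adams spectral sequence. Apply Theorem \ref{finite}(c) if $p=2$, and Theorem \ref{odd} if $p$ is odd.
\end{proof}

\begin{thebibliography}{CPSvdK77}

\bibitem[Ada60]{Ada60}
J.~F. Adams.
\newblock On the non-existence of elements of Hopf invariant one.
\newblock {\em Ann. of Math. (2)}, 72:20--104, 1960.

\bibitem[BX25]{BX25}
Robert Burklund and Zhouli Xu.
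\newblock The Adams differentials on the classes $h_j^3$.
\newblock {\em Invent. Math.}, 239:1--77, 2025.

\bibitem[Che11]{Che11}
Tai-Wei Chen.
\newblock Determination of $\Ext_\sA^{5,*}({\mathbb Z}/2,{\mathbb Z}/2)$.
\newblock {\em Topology Appl.}, 158:660--689, 2011.

\bibitem[CPSvdK77]{CPSK77}
Edward Cline, Brian Parshall, Leonard Scott, and Wilberd van~der Kallen.
\newblock Rational and generic cohomology.
\newblock {\em Invent. Math.}, 39:143--163, 1977.

\bibitem[CW92]{CW92}
D.~P. Carlisle and R.~M.~W. Wood.
\newblock The boundedness conjecture for the action of the Steenrod algebra on polynomials.
\newblock In {\em Adams Memorial Symposium on Algebraic Topology, 2}, London Math. Soc. Lecture Note Ser. 176, pages 203--216. Cambridge Univ. Press, 1992.

\bibitem[FS97]{FS97}
Eric Friedlander and Andrei Suslin.
\newblock Cohomology of finite group schemes over a field.
\newblock {\em Invent. Math.}, 127:209--270, 1997.

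\bibitem[Hai10]{Hai10}
Nguyen D.~H. Hai.
\newblock Foncteurs polynomiaux stricts et modules instables sur l'alg\`ebre de Steenrod.
\newblock {\em J. Algebra}, 324:860--874, 2010.

\bibitem[Hun05]{Hun05}
Nguyen H.~V. Hung.
\newblock The cohomology of the Steenrod algebra and representations of the general linear groups.
\newblock {\em Trans. Amer. Math. Soc.}, 357:4065--4089, 2005.

\bibitem[Jan03]{Jan03}
Jens~C. Jantzen.
\newblock {\em Representations of algebraic groups}.
\newblock Amer. Math. Soc., second edition, 2003.

\bibitem[Kam90]{Kam90}
Masaki Kameko.
\newblock {\em Products of projective spaces as Steenrod modules}.
\newblock PhD thesis, Johns Hopkins University, 1990.

\bibitem[Lin08]{Lin08}
Wen-Hsiung Lin.
\newblock $\Ext_A^{4,*}({\mathbb Z}/2,{\mathbb Z}/2)$ and $\Ext_A^{5,*}({\mathbb Z}/2,{\mathbb Z}/2)$.
\newblock {\em Topology Appl.}, 155:459--496, 2008.

\bibitem[May70]{May70}
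J.~Peter May.
\newblock A general algebraic approach to Steenrod operations.
\newblock In {\em The Steenrod algebra and its applications}, Lecture Notes in Math. 168, pages 153--231. Springer, 1970.

\bibitem[Mil58]{Mil58}
John Milnor.
\newblock The Steenrod algebra and its dual.
\newblock {\em Ann. of Math. (2)}, 67:150--171, 1958.

\bibitem[Min95]{Min95}
Norihiko Minami.
\newblock The Adams spectral sequence and the triple transfer.
\newblock {\em Amer. J. Math.}, 117:965--985, 1995.

\bibitem[Pal07]{Pal07}
John~H. Palmieri.
\newblock The lambda algebra and $\Sq^0$.
\newblock {\em Geom. Topol. Monogr.}, 11:201--216, 2007.

\bibitem[PSS13]{PSS13}
Brian Parshall, Leonard Scott, and David Stewart.
\newblock Shifted generic cohomology.
\newblock {\em Compos. Math.}, 149:1765--1788, 2013.

\bibitem[Rav04]{Rav04}
Douglas~C. Ravenel.
\newblock {\em Complex cobordism and stable homotopy groups of spheres}.
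\newblock AMS Chelsea, second edition, 2004.

\bibitem[Sin89]{Sin89}
William~M. Singer.
\newblock The transfer in homological algebra.
\newblock {\em Math. Z.}, 202:493--523, 1989.

\bibitem[Wan67]{Wan67}
John S.~P. Wang.
\newblock On the cohomology of the mod-2 Steenrod algebra and the non-existence of elements of Hopf invariant one.
\newblock {\em Illinois J. Math.}, 11:480--490, 1967.

\bibitem[Woo89]{Woo89}
R.~M.~W. Wood.
\newblock Steenrod squares of polynomials and the Peterson conjecture.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 105:307--309, 1989.

\end{thebibliography}
\end{document}
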